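\documentclass[a4paper,12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rk}

\begin{document}

\title{LINEAR BOUNDS ON THE MULTIPLICITY OF GENERIC HYPERELLIPTIC INTEGRALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(t)=\oint_{\delta(t)}\omega$, where $\delta(t)$ is a family of cycles on the level curves of $H=y^2-f(x)$, $\deg f=n+1$, and $\omega$ is a linear combination of the $n$ Petrov forms. For $H$ of Morse type, C.~Moura bounded the order of $I\not\equiv0$ at a regular value by $n-1+\frac{n(n-1)}2$. We prove that on a Zariski open set of Hamiltonians the order is at most $5n-4$, whatever the form, the complex cycle and the regular value. For almost every $H$ and all integral cycles it is at most $n$, which is sharp for $n\geq3$.

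The first bound comes from a degeneration that spreads the zeros of a Wronskian over $n$ scales. The second belongs to a theorem relating the order to the codimension of the locus where it persists, whose extreme case is Moura's estimate. Both extend to forms of any degree. We also remove the Morse assumption from the quadratic estimate, and halve its leading term for Morse data with algebraic coefficients. We do not obtain a linear bound for every $H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=y^2-f(x)$, with $f$ a polynomial of degree $n+1$. The regular level curves of $H$ form a locally trivial family, so a cycle on one of them extends to a horizontal family $\delta(t)$. Integrating a polynomial 1-form gives the Abelian integral $I(t)=\oint_{\delta(t)}\omega$. When the data are real, $\delta(t_0)$ is an oval and $I\not\equiv0$, the order of $I$ at $t_0$ bounds the number of limit cycles of $dH+\epsilon\omega=0$ that are born from this oval.

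P.~Mardesic \cite{Mar} estimated such orders, for Hamiltonians that are generic at infinity, by counting the zeros of a Wronskian of periods. C.~Moura \cite{Mou} treated hyperelliptic $H$ of Morse type. For $\omega=g(x)y\,dx$ with $\deg g<n$, she proved
\begin{equation}\label{moura}
\ord_{t_0}I\leq n-1+\frac{n(n-1)}2 .
\end{equation}
The total number of zeros has since been bounded by Binyamini, Novikov and Yakovenko \cite{BNY}, and in a recent preprint of Dong, Liu and Sun \cite{DLS} by $O(n^{12})$. For the order of a single zero, \cite{DLS} still refers to \cite{Mar} and \cite{Mou}, and we know of no improvement of \eqref{moura}. The problem has only $O(n)$ parameters, however, so one expects a linear bound.

We prove a linear bound outside a proper algebraic set of Hamiltonians: $\ord_{t_0}I\leq5n-4$ (Theorem~\ref{generic}). Only $H$ has to be generic, while $\omega$, $\delta$ and $t_0$ are arbitrary. For integral cycles we also find the exact bound for almost every $H$, namely $n$, and we show that the Hamiltonians admitting a zero of order $n+k$ have codimension at least $k$ as long as $k<n/2$. These facts follow from Theorem~\ref{strata}, which contains \eqref{moura} as its extreme case. On the other hand, the order $2n-3$ does occur; compare with the failure of the Chebyshev property found by Gavrilov and Iliev \cite{GI}.

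The natural goal, a linear bound for \emph{every} $H$, is not reached. On the exceptional Hamiltonians our estimates remain quadratic: \eqref{moura} holds without the Morse assumption (Theorem~\ref{all}), and in the setting of \cite{Mou} its leading term can be halved when $H$ and $\omega$ have algebraic coefficients (Theorem~\ref{arith}).

The counts of zeros of Wronskians below follow \cite{Mar} and \cite{Mou}. The degeneration in Section 3.2 is in the spirit of limit linear series \cite{EH}. Section 3.3 adapts the count of poles along a flow that is familiar from KP theory \cite{SW}, and combines it with Castelnuovo's method of separating points by hypersurfaces. Related codimension questions for isomonodromic deformations are studied in \cite{BHH}.

\section{Preliminary observations}

Let $n\geq2$, and let $\mathcal H\simeq\C^n$ be the space of polynomials
$$H=y^2-f(x),\qquad f=x^{n+1}+a_{n-1}x^{n-1}+\dots+a_0 .$$
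Write $\Gamma_t=\{H=t\}$. Let $t_1,\dots,t_n$ be the critical values, repeated according to multiplicity, and $P(t)=\prod(t-t_a)$. The Hamiltonian is \emph{Morse} if they are distinct. Cycles have complex coefficients unless they are called integral. The kernel $K$ of the intersection form on $H_1(\Gamma_t,\C)$ is zero for even $n$, and is spanned by a loop around a puncture for odd $n$.

For $i\geq1$ put
$$\omega_i=x^{i-1}y\,dx,\qquad \alpha_i=\frac12+\frac i{n+1}.$$
Let $\Omega_m$ be the span of the first $m$ forms $\omega_i$ with $n+1\nmid i$, and let $d$ be the last index used. For $1\leq j\leq n$, let $m_j$ be the number of these indices congruent to $j$ modulo $n+1$. The case of \eqref{moura} is $m=d=n$.

We use the following known facts \cite{AGV, Gav, NY}. They hold for $n=1$ as well.

\smallskip
(A) The period matrix $\mathcal P$ of $\omega_1,\dots,\omega_n$ has determinant $cP(t)$, $c\neq0$. Give $x$ and $y$ the weights $1$ and $\frac{n+1}2$. The periods of a form of weighted degree at most $d+\frac{n+1}2$ are written uniquely as $\sum_{j\leq n}q_j(t)\oint\omega_j$, with polynomials $q_j$ of degree $<m_j$ independent of the cycle. Each $\partial_t^l\oint\omega_i$ is a combination of $\oint\omega_1,\dots,\oint\omega_n$ with coefficients in $\Q[a_0,\dots,a_{n-1},t,1/P]$.

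(B) The monodromy at infinity has the simple eigenvalues $\exp(2\pi\sqrt{-1}\,\alpha_j)$, $1\leq j\leq n$. The periods of $\omega_i$ are $O(|t|^{\alpha_i})$ in sectors at infinity, locally uniformly in $H$.

(C) Let $t_a$ be a simple root of $P$, with vanishing cycle $v_a$. Then $\oint_{v_a}\omega$ is holomorphic and vanishes at $t_a$, and with a suitable sign convention
$$\oint_\gamma\omega=\frac{(\gamma,v_a)}{2\pi\sqrt{-1}}\,\log(t-t_a)\oint_{v_a}\omega+\text{holomorphic}.$$
The holomorphic functions here depend holomorphically on $H$.
\smallskip

The identities
$$\oint x^ay^b\,dx=-\frac b{2(a+1)}\oint x^{a+1}f'y^{b-2}\,dx,\qquad \oint y\,d(f^e)=0$$
show that $\Omega_m$ maps onto the $m$-dimensional space described in (A), hence bijectively. Thus every polynomial form is represented in some $\Omega_m$, and a nonzero element of $\Omega_m$ has a nonzero period. So does $y\,dG$, for any polynomial $G(x)$ with $n+1\nmid\deg G$.

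\begin{lem}\label{star}
Let $H$ be Morse and $t_0$ a regular value.

{\rm(i)} There are simple arcs $\beta_a$ from $t_0$ to $t_a$, meeting only at $t_0$, whose vanishing cycles form a basis with $(v_a,v_b)=\pm1$ for all $a\neq b$.

{\rm(ii)} Let $0\neq\omega\in\Omega_m$. If $\delta\notin K$, then $\oint_\delta\omega\not\equiv0$. If $\delta\in K$, this integral is a polynomial of degree $<m$.
\end{lem}

\begin{proof}
For $f=x^{n+1}-x$ and $t_0=0$, take straight segments. The vanishing cycles lie over the segments from $x=0$ to the $n$th roots of unity. They form a basis, and any two meet once, transversally. The space of pairs $(H,t_0)$ is connected, so (i) follows by transport.

The first part of (ii) is as in \cite[Lemma 2]{Mou}. The cycles with zero integral form a monodromy invariant subspace. If it contains some $\delta\notin K$, then by the Picard--Lefschetz formula it contains one $v_a$, and so all of them, which is impossible. If $0\neq\delta\in K$, then $n\geq3$. By (B) and (C) the integral is a polynomial of degree at most $\alpha_d\leq\frac12+\frac mn<m$.
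\end{proof}

\begin{lem}\label{wr}
Let $H\in\mathcal H$ be arbitrary, $t_0$ a regular value and $0\neq\omega\in\Omega_m$. Let $e_1<\dots<e_\rho$ be the orders at $t_0$ of the nonzero germs $\oint_\gamma\omega$. Then
\begin{equation}\label{weight}
\sum_{i=1}^\rho(e_i-i+1)\leq m-\rho+\sum_{j=1}^{\rho-1}(n-j).
\end{equation}
\end{lem}

\begin{proof}
For a set $J$ of $\rho$ indices, replace the rows $\omega_i$, $i\in J$, of $\mathcal P$ by the rows $(\partial_t^l\oint_\gamma\omega)_\gamma$, $0\leq l<\rho$. Call the determinant $\Delta_J$. We claim that, for any $H$ and any $\rho$, the function $P^{\rho-2}\Delta_J$ is a polynomial whose degree is at most the right side of \eqref{weight}. By continuity it suffices to treat Morse $H$.

The monodromy has determinant $1$, so $\Delta_J$ is single-valued. Near $t_a$, take a basis containing $v_a$ in which only one cycle meets $v_a$. Then only one column is singular. We get $\Delta_J=O(|t-t_a|^{2-\rho}|\log(t-t_a)|)$ for $\rho\geq2$, and $\Delta_J=O(|t-t_a|)$ for $\rho=1$. Hence $P^{\rho-2}\Delta_J$ is entire.

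At infinity take an eigenbasis of the monodromy. The entries of column $j$ are $t^{\alpha_j}$ times functions meromorphic at infinity. By (B) they are $O(|t|^{\alpha_j})$ in the old rows and $O(|t|^{\alpha_j+m_j-1-l})$ in the new ones. As $\sum\alpha_j=n$, we find $\deg\Delta_J\leq n+m-\rho-\binom\rho2$, which gives the claim.

For the given $H$, choose a basis whose last $n-\rho$ cycles give zero integrals of $\omega$. Let $W$ be the Wronskian of the other $\rho$ integrals. Then
\begin{equation}\label{block}
\Delta_J=\pm W\cdot\det\Big(\oint_{\gamma_b}\omega_i\Big)_{i\notin J,\ b>\rho}.
\end{equation}
Since $\mathcal P(t_0)$ is invertible, the last factor is nonzero at $t_0$ for some $J$. Finally, $\ord_{t_0}W$ is the left side of \eqref{weight}.
\end{proof}

Keeping only the term $i=\rho$ gives an extension of \eqref{moura}.

\begin{thm}\label{all}
Let $H\in\mathcal H$, Morse or not, and $\omega\in\Omega_m$. If $\oint_\delta\omega\not\equiv0$, then at every regular value
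$$\ord_{t_0}\oint_\delta\omega\leq m-1+\frac{n(n-1)}2 .$$
\end{thm}

This also makes the affine bound of \cite[Theorem 3]{Mou} explicit. The coefficient of $m$ is optimal, since $m-1$ vanishing conditions can always be imposed on $\omega$.

\section{Multiplicity of the integrals}

\subsection{Contours going to infinity}

The degeneration in Section 3.2 requires contours that are attached to a single root of $f+t$. In this subsection $f$ is monic of degree $k+1\geq2$, and $P$ is the corresponding polynomial of degree $k$. The letter $z$ denotes an element of $\frac12+\mathbf Z$ with $z>m$.

Let $G(x)$ be a polynomial of degree at most $m(k+1)$. The form $y^{-2z}dG=(f+t)^{-z}dG$ has no residues and is holomorphic at the points at infinity of the compactified curve $\overline\Gamma_t$. So the integral
$$J_\gamma(z,t)=\int_\gamma(f+t)^{-z}\,dG$$
is defined for $\gamma$ in $\widehat H=H_1(\overline\Gamma_t,\overline\Gamma_t\setminus\Gamma_t;\C)$, the dual of $H_1(\Gamma_t,\C)$. It does not change if we add to $G$ a polynomial in $f$ of degree at most $m$. We have $\partial_tJ_\gamma(z,t)=-zJ_\gamma(z+1,t)$. For a closed cycle $\delta$, the function $J_\delta(z,t)$ is a nonzero constant times $\partial_t^{z+1/2}\oint_\delta y\,dG$.

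A \emph{Hankel contour} comes from infinity along an arc of the $x$-plane, turns once around a root of $f+t$, and returns along the same arc. Hankel contours around any $k$ of the $k+1$ roots give a basis of $\widehat H$. Indeed, modulo $2$ they are dual to the cycles lying over arcs from the remaining root to the others. For a basis $\gamma_1,\dots,\gamma_k$ put
\begin{equation}\label{W}
\mathcal W(z,t)=P(t)^{z+k-3/2}\det\big(J_{\gamma_i}(z+l,t)\big)_{1\leq i\leq k,\ 0\leq l<k}.
\end{equation}

Set $\nu_k(e)=e-\lfloor e/(k+1)\rfloor$. We call $G$ \emph{$k$-admissible} if $k+1\nmid\deg G$ and $\nu_k(\deg G)\leq m$. This implies $\deg G<m(k+1)$. Our model polynomial is
$$f_k(x)=x^k(x-1).$$
For it, $P=t^{k-1}(t-\tau_k)$ with $\tau_k=-f_k(\frac k{k+1})>0$.

\begin{lem}\label{model}
If $G$ is $k$-admissible, then $\mathcal W(z,t)$ is a polynomial in $t$ of degree at most $\binom{k-1}2+m-1$. For $f=f_k$ this polynomial is nonzero and divisible by $t^{\binom{k-1}2}$.
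\end{lem}

\begin{proof}
For the first assertion we may assume $f$ Morse, by continuity. Formula (C) is local at the critical point. For $\gamma\in\widehat H$ it gives
\begin{equation}\label{sing}
J_\gamma(z,t)=c_z(\gamma,v_a)\,\partial_t^{z+1/2}\Big(\log(t-t_a)\oint_{v_a}y\,dG\Big)+\text{holomorphic},
\end{equation}
with $c_z\neq0$. In a suitable basis only one row is singular at $t_a$. The determinant is single-valued, with a pole of order at most $z+k-\frac32$, so $\mathcal W$ is entire.

At infinity, rescaling $x$ gives $J_\gamma(z,t)=O(|t|^{\deg G/(k+1)-z})$. In an eigenbasis of the monodromy, the entry $(j,l)$ is therefore $O(|t|^{j/(k+1)+m'_j-1-z-l})$. Here $m'_j$ counts the integers in $[1,\deg G]$ congruent to $j$ modulo $k+1$, and $\sum_{j=1}^k m_j'\leq m$. Hence
$$\deg\mathcal W\leq k\Big(z+k-\frac32\Big)+m-\frac k2-kz-\binom k2=\binom{k-1}2+m-1 .$$

Now let $f=f_k$. For small $t$ there are $k$ small roots, permuted cyclically as $t$ turns around $0$, and one root near $1$. The cycle $v$ vanishing at $\tau_k$ lies over a real segment from a small root to the root near $1$. Its images under the monodromy around $0$ are independent modulo $2$, so they span $H_1(\Gamma_t,\C)$. If $\mathcal W\equiv0$, then $J_\gamma\equiv0$ for some $\gamma\neq0$. After analytic continuation we may assume $(\gamma,v)\neq0$. By \eqref{sing}, $\oint_vy\,dG\equiv0$. Then all periods of $y\,dG$ vanish, contrary to $k+1\nmid\deg G$.

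For the divisibility, let $k\geq2$. The Hankel contour $\gamma_*$ around the root near $1$ gives integrals holomorphic at $t=0$. On $\widehat H/\C\gamma_*$, which is dual to the vanishing homology of $y^2+x^k$, the monodromy around $0$ has the eigenvalues $-\exp(2\pi\sqrt{-1}\,j/k)$, $0<j<k$. So we can complete $\gamma_*$ to a basis by classes $\gamma_j$ such that
$$J_{\gamma_j}(z,t)=t^{j/k-z}h_j(t)+c_jJ_{\gamma_*}(z,t)\log t,$$
with $h_j$ single-valued. The substitution $x=t^{1/k}x'$ shows that every $J_\gamma(z,t)$ is $O(|t|^{1/k-z})$. Thus the $h_j$ are holomorphic, and $J_{\gamma_j}(z+l,t)=O(|t|^{j/k-z-l})$. The order of $\mathcal W$ at $0$ is at least
$$(k-1)\Big(z+k-\frac32\Big)+\frac{k-1}2-(k-1)z-\binom k2=\binom{k-1}2. \qedhere$$
\end{proof}

\begin{lem}\label{beta}
Let $k\geq2$, let $G$ be $k$-admissible, and put $\phi(z)=\int_{\gamma_*}f_k^{-z}dG$. There is a polynomial $p$ such that $a=\ord_0(G-p(f_k))$ satisfies
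$$k\nmid a,\qquad \deg p<a/k<m,\qquad \nu_{k-1}(a)\leq\nu_k(\deg G),$$
and $\phi$ vanishes at no more than $\nu_k(\deg G)-\nu_{k-1}(a)$ half-integers $z>m$.
\end{lem}

\begin{proof}
Write $G=\sum g_bx^b$ and $\mu=\nu_k(\deg G)$. Euler's integral gives
$$\int_{\gamma_*}f_k^{-z}x^{b-1}dx=\pm2B\big((k+1)z-b,\,1-z\big),$$
with a sign independent of $b$. The value for $b=1$ is nonzero. Dividing by it, we see that $\phi(z)=0$ if and only if $\Phi_G(z)=0$, where
$$\Phi_G(z)=\sum_{b\geq1}b\,g_b\prod_{e=1}^{b-1}\frac{kz-e}{(k+1)z-e-1}.$$
This rational function is bounded at infinity. In each product the poles at integers are cancelled by the numerator, so $\Phi_G$ has at most $\mu-1$ poles, all simple. It is a nonzero constant if $\deg G=1$, and otherwise it has a pole at $\deg G/(k+1)$. Hence it has at most $\mu-1$ zeros.

For any polynomial $p$ we have $\Phi_{p(f_k)}=0$, since this function vanishes at all large half-integers. So if $G-p(f_k)=O(x^a)$, then $\Phi_G$ vanishes at the points $e/k$ with $0<e<a$ and $k\nmid e$. The possible orders $a$ are therefore bounded. Take the largest. It is not divisible by $k$, or we could subtract another power of $f_k$, and we may truncate $p$ to degree $<a/k$. We have found $\nu_{k-1}(a)-1$ zeros of $\Phi_G$, so $\nu_{k-1}(a)\leq\mu$. They all lie below $a/k<\nu_{k-1}(a)\leq m$, which leaves at most $\mu-\nu_{k-1}(a)$ zeros above $m$.
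\end{proof}

\subsection{Main result}

\begin{thm}\label{generic}
For all $n\geq2$ and $m\geq1$ there is a nonempty Zariski open subset of $\mathcal H$ whose members have the following property. For every $\omega\in\Omega_m$, every complex cycle $\delta$ with $\oint_\delta\omega\not\equiv0$, and every regular value $t_0$,
\begin{equation}\label{linear}
\ord_{t_0}\oint_{\delta(t)}\omega\leq3m+2n-4 .
\end{equation}
In particular the bound is $5n-4$ for combinations of the Petrov forms. Moreover, there is $\varepsilon=\varepsilon(n,m)>0$ such that the property holds whenever
\begin{equation}\label{lac}
f=x(x-\xi_1)\cdots(x-\xi_n),\qquad 0<\xi_i\leq\varepsilon\xi_{i+1}\quad(i<n).
\end{equation}
\end{thm}

We start with the last assertion. A translation of $x$ brings \eqref{lac} into $\mathcal H$ and preserves the space of integrals $\oint y\,dG$, $\deg G\leq d$. Suppose that no $\varepsilon$ works. Then there is a sequence of counterexamples $(f,\ \omega=y\,dG,\ \delta,\ t_0)$ with all $\xi_i/\xi_{i+1}\to0$. We omit the index of the sequence and pass to subsequences freely. Constants $C$ and $c>0$ do not depend on that index. We may assume that $G\neq0$ has no monomial of degree divisible by $n+1$.

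For $1\leq k\leq n$ put
$$T_k=\xi_k^{k+1}\prod_{i>k}(-\xi_i),\qquad F_k(u)=f(\xi_ku)/T_k .$$
Then $F_k\to f_k$ and $T_{k-1}/T_k=-(\xi_{k-1}/\xi_k)^k\to0$. The critical values of $H$ satisfy $t_k\sim\tau_kT_k$. We first find a limit of the form at each scale. Write $\|\cdot\|_R$ for the maximum modulus on $|u|=R$.

\begin{lem}\label{limits}
There are numbers $C_k\neq0$ and polynomials $p_k$ of degree at most $m$, varying along the sequence, such that
$$G_k(u)=C_k^{-1}\big(G-p_k(f)\big)(\xi_ku)$$
converges to a $k$-admissible polynomial $\overline G_k$, and
\begin{equation}\label{dom}
\|G_k\|_R\leq C\|F_k\|_R^m\qquad(R\geq1).
\end{equation}
The functions $\phi_k(z)=\int_{\gamma_*}f_k^{-z}d\overline G_k$, $2\leq k\leq n$, have in total at most $m-1$ zeros among the half-integers $z>m$.
\end{lem}

\begin{proof}
For $k=n$, take $p_n=0$ and normalize the largest coefficient to have modulus $1$.

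Suppose that $G_k$ is constructed, with $k\geq2$. Apply Lemma~\ref{beta} to $\overline G_k$ to get $p$ and $a$. We look for a polynomial $q$ of degree $<a/k$ such that $\widetilde G=G_k-q(F_k)$ has no monomial $u^{ek}$ with $ek<a$. This is a square linear system for the coefficients of $q$. Its limit is triangular with diagonal entries $\pm1$, and is solved by $p$. So there is a solution $q\to p$, and the coefficient of $u^a$ in $\widetilde G$ has a nonzero limit.

Let $\eta=\xi_{k-1}/\xi_k$, so that $F_{k-1}(u)=-\eta^{-k}F_k(\eta u)$. Put $G_{k-1}(u)=\widetilde G(\eta u)/\kappa$, where $\kappa$ is the largest modulus of a coefficient of $\widetilde G(\eta u)$. Since $\kappa\geq c\eta^a$, the limit $\overline G_{k-1}$ has degree at most $a$. It is nonzero and has no monomial of degree divisible by $k$. Thus it is $(k-1)$-admissible.

Recall that $a<km$. For $1\leq R\leq1/\eta$ we have $\|G_{k-1}\|_R\leq CR^a$ and $\|F_{k-1}\|_R\geq cR^k$. For $R\geq1/\eta$,
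$$\|G_{k-1}\|_R\leq C\eta^{-a}\|F_k\|_{\eta R}^m=C\eta^{km-a}\|F_{k-1}\|_R^m .$$
This proves \eqref{dom} for $k-1$.

Finally let $\mu_k=\nu_k(\deg\overline G_k)$. Since $\mu_{k-1}\leq\nu_{k-1}(a)$, Lemma~\ref{beta} allows $\phi_k$ at most $\mu_k-\mu_{k-1}$ zeros. These numbers add up to $\mu_n-\mu_1\leq m-1$.
\end{proof}

By the lemma, among the $m$ values $m+\frac12,\dots,2m-\frac12$ there is a $z$ such that
\begin{equation}\label{good}
\phi_i(z+n-i)\neq0\qquad(2\leq i\leq n).
\end{equation}
Fix it. Let $\mathcal W(t)$ be the polynomial \eqref{W} of $(f,G,z)$, and let $\overline{\mathcal W}_k$ be that of $(f_k,\overline G_k,z+n-k)$.

\begin{lem}\label{conv}
For each $k$, suitable constant multiples of $\mathcal W(T_k\tau)$ converge to $\overline{\mathcal W}_k(\tau)$.
\end{lem}

\begin{proof}
The degrees are bounded, so it suffices to let $\tau$ range over a small disc of regular values of $y^2-f_k$. For $t=T_k\tau$, the polynomial $f+t$ has $k+1$ roots $\xi_ku$, with $u$ near a root of $f_k+\tau$, and one root $\xi_i(1+o(1))$ for each $i>k$. Take Hankel contours $\gamma_1,\dots,\gamma_k$ around $k$ roots of the first kind, fixed in the coordinate $x/\xi_k$. For $i>k$ take a contour $\gamma_i$ around the root near $\xi_i$, fixed in the coordinate $x/\xi_i$. Let all of them end along the positive imaginary axis. They form a basis.

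The roots of $F_i$ are real, so $|F_i(u)|\geq c\|F_i\|_{|u|}$ on that axis. Also $\|F_i\|_R\geq cR^2$ for $R\geq1$. By \eqref{dom} and $z\geq m+\frac12$, the rescaled integrands are uniformly $O(|u|^{-2})$. Dominated convergence gives, for suitable square roots of the $T_i$,
\begin{align*}
J_{\gamma_i}(z+l,t)&=C_kT_k^{-z-l}\Big(\int_{\gamma_i}(f_k+\tau)^{-z-l}d\overline G_k+o(1)\Big)&&(i\leq k),\\
J_{\gamma_i}(z+l,t)&=C_iT_i^{-z-l}\big(\phi_i(z+l)+o(1)\big)&&(i>k).
\end{align*}

Expand the determinant. Since $|T_k|\ll\dots\ll|T_n|$, the largest product of powers of the $T_i$ occurs exactly when each row $i>k$ takes the column $l=n-i$. After division by this product and by the factors $C_i$ of the rows, the determinant tends to
$$\pm\prod_{i>k}\phi_i(z+n-i)\cdot\det\Big(\int_{\gamma_i}(f_k+\tau)^{-z-l}d\overline G_k\Big)_{i\leq k,\ n-k\leq l<n}.$$
The first factor is nonzero by \eqref{good}. A multiple of $P(T_k\tau)$ tends to $\tau^{k-1}(\tau-\tau_k)$, and the exponent of $P$ in \eqref{W} is $z+n-\frac32$ for both $\mathcal W$ and $\overline{\mathcal W}_k$. The lemma follows.
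\end{proof}

In particular $\mathcal W\neq0$. We may assume that its degree is constant and that, for each of its roots $t$, all the ratios $t/T_k$ converge in $\mathbf{CP}^1$. Let $b_k$ be the number of roots, with multiplicity, such that $t/T_k\to0$. Hurwitz's theorem gives $b_k=\ord_0\overline{\mathcal W}_k$. By Lemma~\ref{model},
$$\binom{k-1}2\leq b_k\leq\binom{k-1}2+m-1,\qquad \deg\mathcal W\leq\binom{n-1}2+m-1 .$$
The roots thus fall into disjoint groups of sizes $b_1,\ b_2-b_1,\dots,\ b_n-b_{n-1},\ \deg\mathcal W-b_n$. None of these exceeds $m+n-3$. Hence $\ord_{t_0}\mathcal W\leq m+n-3$.

Let $N=\ord_{t_0}\oint_\delta\omega$. In a counterexample $N>2m\geq z+\frac12$, so $J_\delta(z,t)$ is nonzero and has order at least $N-2m$ at $t_0$. Including $\delta$ in a basis of $\widehat H$, we obtain
$$N-2m-(n-1)\leq\ord_{t_0}\mathcal W\leq m+n-3 .$$
This is \eqref{linear}, a contradiction. The assertion about \eqref{lac} is proved.

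It remains to pass to a Zariski open set. By (A), the derivatives of $\oint_\delta\omega$ at $t_0$ are regular functions of $H$, $t_0$, $\omega$ and the vector $(\oint_{\delta(t_0)}\omega_j)_{j\leq n}$, where $P(t_0)\neq0$. This vector ranges over all of $\C^n$. By Theorem~\ref{all}, the failure of \eqref{linear} by a nonzero integral is a condition on finitely many derivatives. So the Hamiltonians without the required property form a constructible set, by Chevalley's theorem. This set misses the translates of the polynomials \eqref{lac}, which are Zariski dense in $\mathcal H$. It therefore lies in a proper algebraic subset, and Theorem~\ref{generic} is proved. \qed

\begin{rk}
Let $n$ be even and $H$ Morse. Any $m+n-2$ bilinear equations have a solution $(\omega,\delta)$ in $\mathbf{CP}^{m-1}\times\mathbf{CP}^{n-1}$, and the integral is nonzero by Lemma~\ref{star}. So \eqref{linear} is optimal up to a constant factor in both $m$ and $n$.
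\end{rk}

\subsection{Multiplicity and codimension}

Replacing $H$ by $H-t_0$, we now take $t_0=0$. Let $B\subset\mathcal H$ be a small ball of Morse Hamiltonians for which $0$ is a regular value, and let $\delta$ be horizontal over $B$. Put
$$\Sigma_N(\delta)=\Big\{H\in B:\ \ord_0\oint_\delta\omega\geq N\text{ for some }0\neq\omega\in\Omega_m\Big\}.$$
This is the locus where an $N\times m$ holomorphic matrix has rank $<m$. For $N\geq m$, its components have codimension at most $N-m+1$.

\begin{thm}\label{strata}
Let $\delta\notin K$ and $N\geq m$. Let $Y$ be a component of $\Sigma_N(\delta)$, of codimension $c$ and dimension $r=n-c$. Then $1\leq c\leq n-1$, and

{\rm(a)} $N=m-1+c$ if $c<n/2$;

{\rm(b)} $N\leq m-1+\frac{c(c+1)}2$;

{\rm(c)} $N\leq m-1+(n+1)\big\lfloor\frac{n-1}r\big\rfloor$.
\end{thm}

The estimate \eqref{moura} is (b) with $m=n$ and $c=n-1$.

\begin{cor}
Let $\mathcal E_N$ be the set of Morse $H\in\mathcal H$ for which some nonzero integral of a form in $\Omega_m$ over an integral cycle has order at least $N$ at some regular value.

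{\rm(i)} $\mathcal E_{m+1}$ has measure zero, both in $\mathcal H$ and among real Hamiltonians. Thus, for almost every $H$, all these orders are at most $m$.

{\rm(ii)} $\mathcal E_{m+k}$ lies in a countable union of complex submanifolds of dimension at most $1+\frac{n^2-1}{k+1}$, and of dimension at most $n-k$ if $k<n/2$.

{\rm(iii)} Up to scaling and addition of a constant, only countably many Morse $H$ admit an order greater than $m-1+\frac{(n-1)(n-2)}2$.
\end{cor}

\begin{proof}
Cycles in $K$ give orders $<m$, by Lemma~\ref{star}. There are countably many integral cycles, and countably many balls $B$ suffice. So for $N\geq m$, the set $\mathcal E_N$ is covered by countably many sets $Y+\C$, each of dimension at most $r+1$. For $N=m+1$, part (b) gives $c\geq2$, whence (i). For $N=m+k$, part (c) gives $r\leq\frac{n^2-1}{k+1}$, and (a) gives $c\geq k+1$ if $k<n/2$. In (iii), part (b) forces $r=1$, so that $Y$ lies in an orbit of the scaling $f(x)\mapsto\lambda^{n+1}f(x/\lambda)$.
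\end{proof}

We turn to the proof of the theorem. By the Lyashko--Looijenga theorem \cite{Lo}, the map sending a Morse $H\in\mathcal H$ to its critical values is a covering of the space of $n$-point subsets of $\C$. We use $t_1,\dots,t_n$ as coordinates on $B$. The first step shows that moving a single critical value already produces all jets.

\begin{lem}\label{jets}
Let $\delta\notin K$. At any $H\in B$, for any index $a$ and any $M\geq1$, the germs $\partial_{t_a}^j\oint_{\delta(t)}y\,dx$, $j\geq0$, span $\C[t]/(t^M)$.
\end{lem}

\begin{proof}
Otherwise there is a nonzero polynomial $Q$ such that
$$Q(\partial_t)\oint_{\delta(t)}y\,dx\,\Big|_{t=0}=0$$
identically in $t_a$, the other critical values being fixed. Let $\beta$ be a simple arc from $0$ to $t_a$ avoiding them, with vanishing cycle $v$. Continue the identity while $t_a$ slides to $0$ along $\beta$. The integral $\oint_vy\,dx$ has a simple zero at $t=t_a$. By (C), the left side is then singular at $t_a=0$ unless $(\delta,v)=0$.

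Apply this to the arc $\beta_a$ of Lemma~\ref{star}. Apply it also to the simple arc that follows $\beta_b$, turns around $t_b$, comes back alongside $\beta_b$ and goes on alongside $\beta_a$. The vanishing cycles are $v_a$ and $v_a\pm v_b$. Hence $\delta\in K$, a contradiction.
\end{proof}

Replace $Y$ by a small smooth open piece on which the matrix defining $\Sigma_N(\delta)$ has constant rank. On it there is a holomorphic family of nonzero forms $\omega\in\Omega_m$ with $\oint_\delta\omega=O(t^N)$. Passing to a smaller piece, we may assume that every subfamily of $dt_1|_Y,\dots,dt_n|_Y$ has constant rank, and that the orders
$$1+e_a=\ord_{t_a}\oint_{v_a}\omega\geq1$$
are constant. They are finite by Lemma~\ref{star}.

Scaling preserves $\Sigma_N(\delta)$, so $\mathbf t=(t_1,\dots,t_n)$ is tangent to $Y$. The vector $\mathbf 1=(1,\dots,1)$ is not everywhere tangent to $Y$. If it were, $H-t$ would lie in $Y$ for all small $t$. The Wronskian of the integrals over $\delta$ of a basis of $\Omega_m$ would then vanish identically, contrary to Lemma~\ref{star}. Fix $H\in Y$ such that $\mathcal U=T_HY\subset\C^n$ satisfies
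$$\mathbf t\in\mathcal U,\qquad\mathbf 1\notin\mathcal U .$$
In particular $1\leq c\leq n-1$.

\begin{lem}\label{count}
Let $A\subset\{1,\dots,n\}$ be nonempty, let $p\geq0$, and let $\mathcal U_A$ consist of the vectors of $\mathcal U$ supported in $A$. Form the coordinatewise products of $j$ vectors, at most $p$ of them taken from $\C\mathbf 1+\C\mathbf t$ and the others from $\mathcal U_A$. Let $h_j$ be the dimension of the span of their restrictions to $A$. Then
$$N\leq m-1+p(n+1-|A|)+\sum_{j\geq1}(|A|-h_j).$$
\end{lem}

\begin{proof}
We may assume $N>p$. Put $L_j(w)=w^{1-j}\log w/(1-j)!$ for $j\leq1$, and $L_j=\partial_w^{j-1}\log w$ for $j\geq1$. Modulo holomorphic functions, $L_j'=L_{j+1}$ and $wL_{j+1}\in\C L_j$.

A \emph{section} $\theta$ assigns to each horizontal family $\gamma(t)$ a holomorphic function $\theta_\gamma(t)$, linearly and compatibly with analytic continuation through regular values. We require that $\theta_\gamma=O(|t|^{\alpha_d})$ in sectors at infinity, and that near each $t_a$
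$$\theta_\gamma(t)=(\gamma,v_a)\sum_{j\leq j_0}s_{a,j}L_j(t-t_a)+\text{holomorphic},$$
with coefficients $s_{a,j}$ independent of $\gamma$. The largest $j$ with $s_{a,j}\neq0$ is the \emph{level} of $\theta$ at $t_a$. The periods of $\omega$ form a section of level $-e_a$.

The sections of level $\leq0$ everywhere form a space of dimension at most $m$. To see this, write $\theta_\gamma=\sum q_j(t)\oint_\gamma\omega_j$ by Cramer's rule, with $q_j$ single-valued. By the Picard--Lefschetz formula, $\theta_{v_a}$ is proportional to the coefficient of the logarithm, so it vanishes at $t_a$. The numerators in Cramer's rule therefore vanish at $t_a$, and the $q_j$ are entire. By (B), $\deg q_j\leq\alpha_d-\alpha_j$, that is, $\deg q_j<m_j$.

Let $\mathcal M_j$ be the space of sections with level $\leq j-e_a$ at $t_a$ for $a\in A$, and level $\leq p$ at the other critical values. Then
$$\dim\mathcal M_0\leq m+p(n-|A|),$$
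and the coefficients $(s_{a,j-e_a})_{a\in A}$ embed $\mathcal M_j/\mathcal M_{j-1}$ in $\C^A$. Let $\mathcal K_j\subset\mathcal M_j$ be defined by $\theta_\delta=O(t^{N-p})$. The periods of $\omega$ give a nonzero element of $\mathcal K_0$.

We attach an operator to each vector $U$ allowed in the products. If $U\in\mathcal U_A$, extend it to a vector field on $Y$ that annihilates all $t_b$, $b\notin A$; this is possible by constancy of rank. If $U=\lambda\mathbf 1+\lambda'\mathbf t$, take $-(\lambda+\lambda't)\partial_t$. These operators act on holomorphic families of sections over $Y$, and preserve the growth at infinity by Cauchy's estimates. Each raises the level at $t_a$ by at most one, and at $H$ it multiplies the top coefficient by $-U_a$. An operator of the first kind does not raise the levels outside $A$, and preserves a vanishing order of $\theta_\delta$ at $0$ that holds along $Y$. An operator of the second kind lowers this order by at most one.

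Apply to the periods of $\omega$ a product of $j$ operators, at most $p$ of the second kind, and evaluate at $H$. The result lies in $\mathcal K_j$. Its image in $\C^A$ is, up to sign, the product of the $j$ vectors and the fixed vector $(s_{a,-e_a})_{a\in A}$, which has no zero entry. So the image of $\mathcal K_j$ has dimension at least $h_j$, and
$$\dim\mathcal M_j/\mathcal K_j\leq m-1+p(n-|A|)+\sum_{i=1}^j(|A|-h_i).$$
For $a\in A$, the sections $\partial_{t_a}^i\oint y\,dx$ belong to $\bigcup_j\mathcal M_j$. By Lemma~\ref{jets}, the left side equals $N-p$ for large $j$.
\end{proof}

It remains to choose $A$ and $p$.

\smallskip
\emph{Proof of {\rm(b)}.} Take $A=\{1,\dots,n\}$ and $p=c$. Let $V_j$ be spanned by the products of $j$ vectors of $\mathcal U+\C\mathbf 1$. Then $\dim V_1=r+1$ and $V_{j+1}\supset V_j+\mathbf tV_j$. The $t_a$ are distinct, so a subspace that contains $\mathbf 1$ and is stable under multiplication by $\mathbf t$ is all of $\C^n$. Hence $h_j\geq r+j$ for $j\leq c$. Multiplying by $\mathbf t\in\mathcal U$, which has no zero entry, gives $h_j=n$ for all $j\geq c$. Lemma~\ref{count} yields
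$$N\leq m-1+c+\sum_{j=1}^c(c-j)=m-1+\frac{c(c+1)}2 .$$

For (a) and (c) we use the Rado--Horn theorem \cite{Ho}: a finite family of vectors splits into $q$ linearly independent subfamilies if every subfamily $D$ satisfies $|D|\leq q\rank D$. For a set $S$ of indices, let $\rank S$ be the rank of the corresponding coordinate forms on $\mathcal U$. If $A$ is the complement of $S$ and $D\subset A$, then the forms indexed by $D$ have rank
$$\rank_AD=\rank(S\cup D)-\rank S$$
on $\mathcal U_A$.

\smallskip
\emph{Proof of {\rm(a)}.} Here $n<2r$. Let $S$ be maximal among the sets with $|S|\geq2\rank S$; it may be empty. Its complement $A$ is nonempty, and $|D|\leq2\rank_AD-1$ for every nonempty $D\subset A$. Such a configuration is separated by quadrics (cf.\ \cite{EK}), as follows.

Fix $a\in A$. For $D\subset A\setminus\{a\}$ we have $|D|\leq2(\rank_A(D\cup\{a\})-1)$. Apply the Rado--Horn theorem modulo the $a$th form. It splits $A\setminus\{a\}$ into $D_1$ and $D_2$, with each $D_i\cup\{a\}$ independent on $\mathcal U_A$. Choose $U^{(i)}\in\mathcal U_A$ vanishing on $D_i$ but not at $a$. The product $U^{(1)}U^{(2)}$ is supported exactly at $a$.

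Thus, with $p=0$, we have $h_j=|A|$ for all $j\geq2$. Also
$$|A|-h_1=n-|S|-(r-\rank S)\leq c .$$
Lemma~\ref{count} gives $N\leq m-1+c$. The opposite inequality was noted before the theorem.

\smallskip
\emph{Proof of {\rm(c)}.} Let $q=\lceil n/r\rceil$ and $p=q-1=\lfloor(n-1)/r\rfloor$. The function $|S|-q\rank S$ is zero on the empty set and nonpositive on the full set, so it attains its maximum on a proper subset $S$. For the complement $A$ we get $|D|\leq q\rank_AD$ for all $D\subset A$. Split $A$ into sets $D_1,\dots,D_q$, independent on $\mathcal U_A$ and of nonincreasing size.

Let $a\in D_1\cup\dots\cup D_i$. For each $l\leq i$ there is a vector of $\mathcal U_A$ that is nonzero at $a$ and vanishes on $D_l\setminus\{a\}$ with at most one exception. No exception is needed when $a\in D_l$. An exception $b$ is removed by the factor $\mathbf t-t_b\mathbf 1$. So a product of at most $2i-1$ vectors, at most $i-1$ of them from $\C\mathbf 1+\C\mathbf t$, separates $a$ from the rest of $D_1\cup\dots\cup D_i$. Repeating a factor from $\mathcal U_A$ if necessary, we find $h_j\geq i|A|/q$ for $j\geq2i-1$. Therefore
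$$\sum_{j\geq1}(|A|-h_j)\leq2|A|\sum_{i=1}^{q-1}\Big(1-\frac iq\Big)=p|A| .$$
Lemma~\ref{count} gives $N\leq m-1+p(n+1)$, and Theorem~\ref{strata} is proved. \qed

\subsection{Zeros of high order}

\begin{prop}
For $n\geq3$ there are a Morse $H\in\mathcal H$, an integral cycle $\delta\notin K$ and a nonzero $\omega\in\Omega_n$ such that $\oint_\delta\omega$ has order at least $2n-3$ at a regular value.
\end{prop}

\begin{proof}
Put $T=1+t$. On the curves $y^2=x^{n+1}+T$ we have $\oint_\gamma\omega_i=\pi_i(\gamma)T^{\alpha_i}$. The linear forms $\pi_1,\dots,\pi_n$ are coordinates on the homology, $\pi_{n+1}=0$, and $\pi_{n+1+j}$ is proportional to $\pi_j$. The symmetry $x\mapsto\zeta x$, $\zeta^{n+1}=1$, multiplies $\pi_j$ by $\zeta^j$. So on real cycles $\overline{\pi_j}$ is proportional to $\pi_{n+1-j}$. Hence there are real cycles $\delta^0$ and $\delta^1$ with
$$\pi_1(\delta^0)=\pi_n(\delta^0)=0,\quad \pi_j(\delta^0)\neq0\ \ (1<j<n),\quad \pi_1(\delta^1)\pi_n(\delta^1)\neq0 .$$

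Take $\delta=\delta^0+\epsilon\delta^1$ and
$$f=x^{n+1}+1+\epsilon\sum_{l=1}^{n-2}b_lx^l,\qquad \omega=\omega_1+c_n\omega_n+\epsilon\sum_{j=2}^{n-1}c_j\omega_j .$$
The derivative of $\oint\omega_i$ with respect to the coefficient of $x^l$ is $\partial_T\oint\omega_{i+l}$. So $\epsilon^{-1}\oint_\delta\omega$ extends holomorphically to $\epsilon=0$, with the value
\begin{multline*}
\pi_1(\delta^1)T^{\alpha_1}+c_n\pi_n(\delta^1)T^{\alpha_n}+\sum_{j=2}^{n-1}\pi_j(\delta^0)\big(c_jT^{\alpha_j}+\alpha_jb_{j-1}T^{\alpha_j-1}\big)\\
+c_n\sum_{l=3}^{n-2}\alpha_{n+l}\,\pi_{n+l}(\delta^0)\,b_l\,T^{\alpha_{l-1}}.
\end{multline*}
This is a combination of $2n-2$ distinct powers of $T$. The coefficient of $T^{\alpha_1}$ is fixed and nonzero. The other coefficients are obtained from the $2n-3$ parameters $b_l,c_j$ by a triangular change of variables. By Vandermonde's determinant, the equations for a zero of order $2n-3$ at $T=1$ have a nondegenerate solution, and all its coefficients are nonzero. In particular $b_1\neq0$.

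By the implicit function theorem, a nondegenerate solution persists for small real $\epsilon>0$. The Hamiltonian is then Morse, since the rescaling $x=\epsilon^{1/n}u$ makes $f-1$ proportional to $u^{n+1}+b_1u+o(1)$. The solution also persists when $\delta$ is replaced by a nearby rational cycle, and we clear denominators. Finally $\pi_1(\delta)\neq0$, whereas $\pi_1$ vanishes on $K$.
\end{proof}

For this $\delta$ and $m=n$, the sets $\Sigma_{n+k}(\delta)$ with $0\leq k\leq n-3$ are nonempty, of codimension at most $k+1$. We saw that $\mathbf 1$ is not tangent to them at generic points. So $\mathcal E_{n+k}$ contains a submanifold of codimension at most $k$. In particular $\mathcal E_n$ contains an open set, and the bound $n$ in part (i) of the Corollary cannot be lowered. The dimension $n-k$ in part (ii) is also exact when $k\leq n-3$.

\subsection{Algebraic coefficients}

The Corollary says nothing about an individual Hamiltonian. For algebraic data we have the following estimate, with no exceptional set.

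\begin{thm}\label{arith}
Let $H\in\mathcal H$ be Morse, and let $H$ and $\omega\in\Omega_n$ have algebraic coefficients. If $\delta$ is integral and $\oint_\delta\omega\not\equiv0$, then at every regular value $t_0\in\C$
$$\ord_{t_0}\oint_\delta\omega\leq\max\Big(n-1,\ n-2+\frac{n(n-1)}4\Big).$$
\end{thm}

We use W\"ustholz's theorem, in the form of the subgroup theorem for 1-motives \cite{HW}, applied to a generalized Jacobian. Let $\Gamma$ be a smooth curve over $\overline\Q$ with generalized Jacobian $\mathcal J$, and let $\delta\in H_1(\Gamma,\Q)=H_1(\mathcal J,\Q)$. Then there is a semi-abelian subvariety $\mathcal J'$, with $\delta\in H_1(\mathcal J',\Q)$, such that every class in $H^1_{\rm dR}(\Gamma/\overline\Q)$ that vanishes on $\delta$ vanishes on $H_1(\mathcal J',\Q)$.

\begin{proof}
Let the order be $N\geq n$. By Lemma~\ref{star}, $\delta\notin K$, and the number $\rho$ of Lemma~\ref{wr} is $n-1$ or $n$. In both cases the right side of \eqref{weight} equals $\binom n2$.

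Since $N\geq\rho$, formula \eqref{block} shows that all the $\Delta_J$ vanish at $t_0$. By (A), the functions $\Delta_J/\det\mathcal P$ belong to $\overline\Q(t)$, and one of them is nonzero. So $t_0$ is algebraic.

The linear forms $\gamma\mapsto\partial_t^l\oint_\gamma\omega|_{t_0}$, $l<N$, are now algebraic de Rham classes on $\Gamma_{t_0}$ that vanish on $\delta$. They therefore vanish on $H_1(\mathcal J',\Q)$. As $\delta\notin K$, the abelian quotient of $\mathcal J'$ is nonzero, so this space contains two cycles independent modulo $K$. Their integrals are linearly independent by Lemma~\ref{star}, and both have order at least $N$. Thus $e_{\rho-1}\geq N$ and $e_\rho\geq N+1$. Now \eqref{weight} gives $2(N-\rho+2)\leq\binom n2$, and the theorem follows.
\end{proof}

\end{document}
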